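\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[margin=3.2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\db}{\bar\partial_b}
\newcommand{\boxb}{\Box_b}
\newcommand{\eps}{\varepsilon}
\newcommand{\Har}{\mathcal{H}}
\newcommand{\Dir}{\mathcal{D}}

\title[An elementary proof of a sharp multiplier theorem]{An elementary proof of the sharp multiplier theorem\\ for the Kohn Laplacian on forms on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Casarino, Cowling, Martini and Sikora proved a H\"ormander multiplier theorem, with the optimal index $n-1/2$, for the Kohn Laplacian on $(0,j)$-forms on the unit sphere of $\C^n$, where $0<j<n-1$.
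We give a short, self-contained proof.
Their analysis of tensor products of representations is replaced by one identity between vector fields and the Cauchy--Schwarz inequality.
\end{abstract}

\maketitle

\section{Introduction}

The unit sphere $\Sph$ of $\C^n$ is the basic example of a compact strictly pseudoconvex CR manifold, and its tangential Cauchy--Riemann complex has been understood in detail since the work of Folland \cite{Fo} and Geller \cite{Ge}.
The Laplacian of this complex is the Kohn Laplacian $\boxb$.
We consider it on the bundle $\Lambda^{0,j}$ of $(0,j)$-forms with $0<j<n-1$, where it is subelliptic but not elliptic.

The spectral theorem defines $F(\boxb)$ on $L^2(\Lambda^{0,j})$ for every bounded Borel function $F$, and one asks how smooth $F$ must be for this operator to act on $L^p$.
Fix a nonzero smooth function $\eta$ supported in $[1,2]$, and measure smoothness by
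\[
\|F\|_{(s)}=\sup_{t>0}\|F(t\,\cdot)\,\eta\|_{H^s(\R)}.
\]
Since the spectrum is discrete, we always take the continuous representative of a function in $H^s$ with $s>1/2$.

For the Laplacian on $\R^d$, H\"ormander's theorem \cite{Ho} requires $\|F\|_{(s)}<\infty$ for some $s>d/2$.
For subelliptic operators, general arguments \cite{Ch,MM,DOS} replace $d$ by the homogeneous dimension, which for $\Sph$ is $2n$.
Hebisch \cite{He} and M\"uller and Stein \cite{MSt} discovered that on Heisenberg groups the smaller topological dimension suffices.
The same was shown for sublaplacians on $\mathrm{SU}(2)$ by Cowling and Sikora \cite{CS}, on $\Sph$ by Cowling, Klima and Sikora \cite{CKS}, and on quaternionic spheres by Ahrens, Cowling, Martini and M\"uller \cite{ACMM}.

The purpose of this paper is to give a simpler proof of the corresponding result for $\boxb$, which is due to Casarino, Cowling, Martini and Sikora \cite[Theorem 1.1]{CCMS}.

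\begin{theorem}\label{thm:main}
Let $0<j<n-1$ and $s>n-1/2$.
If $\|F\|_{(s)}<\infty$, then the operator $F(\boxb)$ on $(0,j)$-forms on $\Sph$ is of weak type $(1,1)$ and is bounded on $L^p(\Lambda^{0,j})$ for $1<p<\infty$.
Each of the corresponding norms is at most $C\|F\|_{(s)}$, with $C$ independent of $F$.
\end{theorem}

Martini \cite{Ma} showed that the index $n-1/2$ cannot be lowered, and used the weighted estimates of \cite{CCMS} to settle the cases $j=0$ and $j=n-1$.
Our argument also recovers the result of \cite[Theorem 1.2]{CCMS} on Bochner--Riesz means.

\begin{theorem}\label{thm:BR}
Let $0<j<n-1$, $1\le p\le\infty$ and $\delta>(2n-2)|1/p-1/2|$.
Then the norms of $(1-t\boxb)_+^\delta$ on $L^p(\Lambda^{0,j})$ are bounded independently of $t>0$.
\end{theorem}

As in the earlier work, the gain of half a derivative comes from an $L^2$ estimate for integral kernels with the weight $\omega(z,w)=(1-|\langle z,w\rangle|^2)^{1/2}$.
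In \cite{CCMS} this is obtained by computing exactly what multiplication by $\langle z,w\rangle$ and its conjugate does to the kernel of each irreducible $\U(n)$-component of $L^2(\Lambda^{0,j})$.
The computation uses Folland's decomposition, Weyl's dimension formula, the splitting of tensor products and a symmetry of Clebsch--Gordan coefficients.
It is followed by an almost-orthogonality argument and by interpolation with change of measure.
For scalar operators, \cite{CKS,ACMM} and the recent paper \cite{BMSV} similarly study the effect of the weight on zonal harmonics.

We use none of these tools.
Let $T$ generate the rotations $z\mapsto e^{it}z$, and let $R$ generate the rotations about the complex line through $w$.
The point is that
\[
\omega(\cdot,w)^2\,T-R\quad\text{is a horizontal vector field of length $O(\omega(\cdot,w))$.}
\]
A kernel with pole $w$ is essentially invariant under $R$, so on such a kernel $\omega T$ is controlled by $\sqrt{\boxb}$.
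This is Lemma \ref{lem:key}, and it is the only step that is really new.
It also removes the need to know the eigenforms.
An upper bound for their number is enough, and the rank--nullity theorem reduces that to scalar spherical harmonics.

Several other ingredients are borrowed, although we prove them here.
Exchanging a weight for a commuting vector field through an operator inequality is an idea from Hebisch's work \cite{He}, and it has been used for Grushin operators in \cite{MSi,CCM}.
Cartesian formulae for $\boxb$ go back to Geller \cite{Ge}, and we claim no novelty for Lemma \ref{lem:formula}.
The eigenvalues are Folland's, and the lattice point count that ends Proposition \ref{prp:count} is the one in \cite{CCMS}.
The passage from kernel estimates to multipliers follows \cite{CS,DM,DOS,Si}.
We quote only textbook facts: scalar spherical harmonics, the standard nonisotropic metric on $\Sph$, the maximal and covering theorems for doubling measures, and interpolation of $L^p$ bounds.

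Section \ref{sec:criterion} states a multiplier criterion.
Section \ref{sec:formula} expresses $\boxb$ in Cartesian coordinates, and Section \ref{sec:spectrum} draws the consequences for its spectrum and its wave equation.
The weighted estimate and the two theorems are proved in Section \ref{sec:weighted}.
Section \ref{sec:CZ} contains the standard argument behind the criterion.

\section{A multiplier criterion}\label{sec:criterion}

From now on $0<j<n-1$, so $n\ge3$.
We write $a\lesssim b$ if $a\le Cb$, where $C$ depends only on fixed parameters such as $n$, $s$ and $\theta$, and $a\simeq b$ if $a\lesssim b\lesssim a$.
Let $\sigma$ be the normalised surface measure on $\Sph$.
The symbols $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(\sigma)$, and $\langle\cdot,\cdot\rangle$ is a pointwise inner product.
Put
\[
\varrho(z,w)=|1-\langle z,w\rangle|^{1/2},\qquad \omega(z,w)=(1-|\langle z,w\rangle|^2)^{1/2}.
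\]
Then $\varrho$ is a metric of diameter $\sqrt2$, and its open balls satisfy $\sigma(B(w,r))\simeq\min(1,r^{2n})$ \cite[\S5.1]{Ru}.
The variable $\zeta=\langle z,w\rangle$ has density $\frac{n-1}{\pi}(1-|\zeta|^2)^{n-2}$ in the unit disc \cite[\S1.4]{Ru}, and $1-|\zeta|^2\le2|1-\zeta|$.
Integration over $|1-\zeta|<r^2$ therefore gives
\begin{equation}\label{eq:ball}
\int_{B(w,r)}\omega(z,w)^{-\theta}\,d\sigma(z)\lesssim r^{2n-\theta}\qquad(0\le\theta<1,\ r>0).
\end{equation}

A bounded Borel function $G$ on $\R$ is \emph{rapidly decreasing} if $G(\lambda)=O(|\lambda|^{-k})$ for all $k$.
For such $G$ and $N>0$, set
\[
S_N(G)=\frac1N\sum_{l=1}^\infty\Bigl(1+\frac lN\Bigr)^{2n+2}\sup_{[l,l+1]}|G|^2 .
\]
Note that $S_N(G)\lesssim1$ if $|G(\lambda)|\lesssim(1+\lambda/N)^{-n-2}$ for $\lambda\ge1$.
The value $K(z,w)$ of an integral kernel is a linear map from $\Lambda^{0,j}_w$ to $\Lambda^{0,j}_z$, and $|K(z,w)|$ denotes its Hilbert--Schmidt norm.

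The following is a variant for forms of \cite[Theorem 3.6]{CS}. We prove it in Section \ref{sec:CZ}.

\begin{theorem}\label{thm:criterion}
Let $A\ge1$ be a self-adjoint operator on $L^2(\Lambda^{0,j})$ such that $G(A)$ has a continuous kernel $K_G$ for every rapidly decreasing $G$.
Assume the following.
\begin{enumerate}[(i)]
\item If $\alpha$ vanishes where $\varrho(\cdot,w)>r$, then $\cos(tA)\alpha$ vanishes where $\varrho(\cdot,w)>r+|t|$.
\item For each $\theta\in[0,1)$, uniformly in $w\in\Sph$, $N>0$ and rapidly decreasing $G$,
\begin{equation}\label{eq:plancherel}
\int_\Sph\omega(z,w)^\theta\,|K_G(z,w)|^2\,d\sigma(z)\lesssim N^{2n-\theta}S_N(G).
\end{equation}
\end{enumerate}
Let $s>n-1/2$. Then:
\begin{enumerate}[(a)]
\item $\sup_{N>0}\|G(A/N)\|_{L^1\to L^1}\lesssim\|G\|_{H^s}$ for all even $G\in H^s(\R)$ supported in $[-1,1]$;
\item $\|F(A^2)\|_{L^1\to L^{1,\infty}}\lesssim\|F\|_{(s)}$, and $\|F(A^2)\|_{L^p\to L^p}\lesssim\|F\|_{(s)}$ for $1<p<\infty$.
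\end{enumerate}
\end{theorem}

\section{The Kohn Laplacian in Cartesian coordinates}\label{sec:formula}

By a \emph{$k$-form} we mean a sum $\alpha=\sum_{|I|=k}\alpha_I\,d\bar z_I$ whose coefficients $\alpha_I$ are functions on $\Sph$.
Scalar operators act on forms coefficient by coefficient.
We declare the $d\bar z_I$ orthonormal.
The convention $|d\bar z_a|^2=2$ of \cite{CCMS} multiplies $\boxb$ by $2$, which does not affect either theorem.

Let $\eps_a$ be exterior multiplication by $d\bar z_a$ and let $\iota_a$ be its adjoint.
Thus $\iota_a\eps_b+\eps_b\iota_a=\delta_{ab}$, and $\sum_a\eps_a\iota_a=k$ on $k$-forms.
The operators
\[
\eps=\sum_a z_a\eps_a,\qquad \iota=\eps^*=\sum_a\bar z_a\iota_a
\]
satisfy $\eps^2=0$ and $\iota\eps+\eps\iota=1$ on $\Sph$.
The sections of $\Lambda^{0,k}$ are the \emph{tangential} $k$-forms, that is, those with $\iota\alpha=0$, and $\iota\eps$ is the orthogonal projection onto them.
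For a smooth tangential form $\alpha$, one has $\db\alpha=\iota\eps\,\bar\partial\tilde\alpha$, where $\tilde\alpha$ is any smooth extension of $\alpha$, and $\db^2=0$ \cite[Chapter 8]{Bo}.
Finally $\boxb=\db\db^*+\db^*\db$, where $\db^*$ is the formal adjoint.
The group $\U(n)$ acts unitarily on tangential forms by pull-back, and commutes with these operators.

Write $\partial_a=\partial/\partial z_a$ and $E=\sum_a z_a\partial_a$.
The vector fields
\[
Z_a=\partial_a-\bar z_aE,\qquad \bar Z_a=\bar\partial_a-z_a\bar E,\qquad T=E-\bar E
\]
are tangent to $\Sph$.
On $\Sph$ they satisfy the following identities and their conjugates:
\begin{equation}\label{eq:rules}
\begin{gathered}
Z_az_b=\delta_{ab}-\bar z_az_b,\qquad Z_a\bar z_b=0,\qquad \sum_a z_aZ_a=0,\qquad [T,Z_a]=-Z_a,\\
[Z_a,\bar Z_b]=(\delta_{ab}-\bar z_az_b)\,T,\qquad \bar Z_a^*=-Z_a+(n-1)\bar z_a .
\end{gathered}
\end{equation}
All but the last are immediate.
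For the last, write $Z_a=\sum_bz_b(\bar z_b\partial_a-\bar z_a\partial_b)$.
The fields in parentheses are complex combinations of infinitesimal rotations, so integration by parts gives $\int Z_af\,d\sigma=(n-1)\int\bar z_af\,d\sigma$, as required.

\begin{lemma}\label{lem:formula}
On smooth tangential $k$-forms, $\db^*=-\sum_a\iota_aZ_a$ and
\[
\boxb=L_k+\eps\,\db^*,\qquad\text{where}\quad L_k=-\sum_aZ_a\bar Z_a+kT+k(n-1-k).
\]
\end{lemma}

\begin{proof}
Put $D=\sum_a\eps_a\bar Z_a$ and $D'=-\sum_a\iota_aZ_a$.
On arbitrary $k$-forms, \eqref{eq:rules} gives
\begin{align*}
\iota D+D\iota&=\sum_{a,b}(\bar Z_a\bar z_b)\,\eps_a\iota_b=k-\eps\iota,\\
D'\eps+\eps D'&=-\sum_{a,b}(Z_az_b)\,\iota_a\eps_b=-(n-1-k)-\eps\iota,\\
D'D+DD'&=-\sum_aZ_a\bar Z_a+\sum_{a,b}\eps_b\iota_a[Z_a,\bar Z_b]=-\sum_aZ_a\bar Z_a+(k-\eps\iota)T.
\end{align*}
Also $\iota D'=-D'\iota$ and $\iota T=(T+1)\iota$, so $D'$ and $T$ preserve tangential forms.

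Let $\alpha$ be tangential.
Since $D=\bar\partial-\eps\bar E$ and $\eps^2=0$, the first identity yields
\[
\db\alpha=(1-\eps\iota)D\alpha=(D-k\eps)\alpha .
\]
The adjoint of $D-k\eps$ is $D'+(n-1-k)\iota$, whence $\db^*=D'$ on tangential forms.
Therefore
\[
\boxb\alpha=(D'D+DD')\alpha-k(D'\eps+\eps D')\alpha+\eps D'\alpha,
\]
and the other two identities complete the proof.
\end{proof}

We abbreviate $|Z\alpha|^2=\sum_a|Z_a\alpha|^2$ and $|\bar Z\alpha|^2=\sum_a|\bar Z_a\alpha|^2$.

\begin{corollary}\label{cor:energy}
For every smooth tangential $j$-form $\alpha$, each of the quantities
\[
\|\alpha\|^2,\qquad |(T\alpha,\alpha)|,\qquad \frac{\|Z\alpha\|^2+\|\bar Z\alpha\|^2}{n-1}
\]
is at most $(\boxb\alpha,\alpha)$.
\end{corollary}

\begin{proof}
By \eqref{eq:rules}, $\|\bar Z\alpha\|^2=-\sum_a(Z_a\bar Z_a\alpha,\alpha)$ and $\|Z\alpha\|^2-\|\bar Z\alpha\|^2=(n-1)(T\alpha,\alpha)$.
The term $\eps\db^*\alpha$ is orthogonal to $\alpha$, so
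\[
(\boxb\alpha,\alpha)=\frac{j}{n-1}\|Z\alpha\|^2+\frac{n-1-j}{n-1}\|\bar Z\alpha\|^2+j(n-1-j)\|\alpha\|^2 .
\]
It remains to note that $j\ge1$ and $n-1-j\ge1$.
\end{proof}

\section{Spectral analysis of forms}\label{sec:spectrum}

Let $\Har_{pq}$ be the space of harmonic polynomials of bidegree $(p,q)$, restricted to $\Sph$.
Recall that $L^2(\Sph)$ is the orthogonal sum of these spaces, that those with $p+q\le\ell$ span the restrictions of the polynomials of degree at most $\ell$, and that
\begin{equation}\label{eq:dim}
\dim\Har_{pq}=\frac{p+q+n-1}{n-1}\binom{p+n-2}{n-2}\binom{q+n-2}{n-2}
\end{equation}
(see \cite[Chapter 12]{Ru} and \cite[Corollary 2.6]{CKS}).
If $f\in\Har_{pq}$, then $\bar Z_af=\bar\partial_af-qz_af$, and so $\sum_aZ_a\bar Z_af=-q(p+n-1)f$.
Hence
\begin{equation}\label{eq:eigen}
T=p-q\quad\text{and}\quad L_k=(p+n-1-k)(q+k)\qquad\text{on }\Har_{pq}.
\end{equation}

For $\lambda\ge1$ and $m\in\Z$, let $V_{\lambda,m}$ be the space of smooth tangential $j$-forms such that $\boxb\alpha=\lambda^2\alpha$ and $T\alpha=m\alpha$.
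On $j$-forms, $e^{itT}$ is $e^{ijt}$ times the pull-back by $z\mapsto e^{it}z$.
Thus $T$ commutes with $\boxb$ and with $\U(n)$, and the spaces $V_{\lambda,m}$ are $\U(n)$-invariant and mutually orthogonal.

\begin{lemma}\label{lem:basis}
The spaces $V_{\lambda,m}$ span a dense subspace of $L^2(\Lambda^{0,j})$.
\end{lemma}

\begin{proof}
Let $\mathcal P_\ell$ consist of the tangential $j$-forms whose coefficients are polynomials of degree at most $\ell$.
The union of the $\mathcal P_\ell$ is dense, because $\iota\eps$ has polynomial coefficients.
If $\alpha\in\mathcal P_\ell$, then $\iota\alpha=(|z|^2-1)\beta$ on $\C^n$, where $\beta$ is a polynomial form of degree less than $\ell$.
Thus on $\Sph$
\[
\db^*\alpha=-\sum_a\iota_a\partial_a\alpha+E(\iota\alpha)=-\sum_a\iota_a\partial_a\alpha+\beta,
\]
which has degree less than $\ell$.
By Lemma \ref{lem:formula} and \eqref{eq:eigen}, the commuting symmetric operators $\boxb$ and $T$ preserve the finite-dimensional space $\mathcal P_\ell$, so they can be diagonalised there simultaneously.
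The eigenvalues of $\boxb$ are at least $1$ by Corollary \ref{cor:energy}.
\end{proof}

In particular $\boxb$ is essentially self-adjoint, and we set $A=\sqrt{\boxb}\ge1$.

\begin{proposition}\label{prp:count}
If $0\le\theta<1$, then for all positive integers $l$,
\[
\sum_{l\le\lambda<l+1}\ \sum_{m\in\Z}(\lambda+|m|)^{-\theta}\dim V_{\lambda,m}\lesssim l^{2n-1-2\theta}.
\]
\end{proposition}

\begin{proof}
Consider the map $\db^*$ on $V_{\lambda,m}$.
It commutes with $\boxb$, it lowers the eigenvalue of $T$ by $1$, and $(\db^*)^2=0$.
So its kernel (with $k=j$) and its image (with $k=j-1$) consist of tangential $k$-forms $\beta$ such that
\[
\db^*\beta=0,\qquad \boxb\beta=\lambda^2\beta,\qquad T\beta=(m+k-j)\beta.
\]
For these forms, $L_k\beta=\lambda^2\beta$ by Lemma \ref{lem:formula}.
By \eqref{eq:eigen}, the coefficients of $\beta$ lie in the sum of the spaces $\Har_{pq}$ for which the integers $x=p+n-1-k$ and $y=q+k$ satisfy
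\begin{equation}\label{eq:xy}
xy=\lambda^2,\qquad x-y=m+n-1-j-k .
\end{equation}
Here $x,y\ge1$, so $\dim\Har_{pq}\lesssim(x+y)(xy)^{n-2}$ by \eqref{eq:dim}.
Moreover
\[
x+y\le|x-y|+2\sqrt{xy}\lesssim\lambda+|m|.
\]
By \eqref{eq:xy}, the triple $(k,x,y)$ determines $(\lambda,m)$.
The rank--nullity theorem thus bounds the sum in the statement by a multiple of
\[
l^{2n-4}\sum_{l^2\le xy<(l+1)^2}(x+y)^{1-\theta}.
\]
By symmetry we may suppose that $y\le x$, and then $y\le l$.
For each such $y$ there are at most $4l/y$ values of $x$, and $x+y\le8l^2/y$.
The last sum is therefore at most a multiple of $l^{3-2\theta}\sum_{y\ge1}y^{\theta-2}$, and this series converges.
\end{proof}

If $\{\varphi_i\}$ is an orthonormal basis of $V_{\lambda,m}$, then the orthogonal projection onto $V_{\lambda,m}$ has kernel $P_{\lambda,m}(z,w)=\sum_i\langle\,\cdot\,,\varphi_i(w)\rangle\,\varphi_i(z)$.
The function $\sum_i|\varphi_i|^2$ does not depend on the basis, so it is $\U(n)$-invariant, and hence it is the constant $\dim V_{\lambda,m}$.
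Consequently, for unit vectors $v\in\Lambda^{0,j}_w$,
\begin{equation}\label{eq:proj}
\|P_{\lambda,m}(\cdot,w)v\|^2\le\dim V_{\lambda,m},\qquad |P_{\lambda,m}(z,w)|\le\dim V_{\lambda,m}.
\end{equation}
If $G$ is rapidly decreasing, then Proposition \ref{prp:count} shows that the series
\begin{equation}\label{eq:kernel}
K_G=\sum_{\lambda,m}G(\lambda)P_{\lambda,m}
\end{equation}
converges uniformly. Thus $G(A)$ has a continuous kernel.

Finite propagation speed follows from the usual weighted energy argument of Davies and Gaffney; compare \cite{Si}.

\begin{lemma}\label{lem:speed}
The operator $A$ satisfies hypothesis (i) of Theorem \ref{thm:criterion}.
\end{lemma}

\begin{proof}
We may take $w=(1,0,\dots,0)$.
For $\kappa,\tau>0$, put $\varphi=(|1-z_1|^2+\kappa)^{1/4}$ and $h=e^{\tau\varphi}$.
Then
\[
|\db\varphi|^2=\frac{|1-z_1|^2\,(1-|z_1|^2)}{16\,(|1-z_1|^2+\kappa)^{3/2}}\le\frac18 .
\]
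So if $\Dir=\db+\db^*$, the commutator $[h,\Dir]$ is a pointwise operator of norm at most $2|\db h|\le\tau h$.
Let $\alpha$ be a finite sum of eigenforms.
The smooth form $u=\cos(tA)\alpha+i\Dir A^{-1}\sin(tA)\alpha$ solves $\partial_tu=i\Dir u$, and therefore
\[
|\partial_t(hu,u)|=|([h,\Dir]u,u)|\le\tau\,(hu,u).
\]
Integrate in $t$, keep the component of $u$ of degree $j$, and let $\kappa\to0$. This gives
\[
\int_\Sph e^{\tau\varrho(\cdot,w)}|\cos(tA)\alpha|^2\,d\sigma\le e^{\tau|t|}\int_\Sph e^{\tau\varrho(\cdot,w)}|\alpha|^2\,d\sigma .
\]
By density the inequality holds for all $\alpha\in L^2(\Lambda^{0,j})$, and (i) follows on letting $\tau\to\infty$.
\end{proof}

\section{The weighted Plancherel estimate}\label{sec:weighted}

Fix $w\in\Sph$ and a unit vector $v\in\Lambda^{0,j}_w$, and write $\omega$ for $\omega(\cdot,w)$.

\begin{lemma}\label{lem:key}
Let $m\in\Z$, and let $u=\sum_\lambda c_\lambda P_{\lambda,m}(\cdot,w)v$ be a finite sum. Then
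\[
m^2\,\|\omega u\|^2\le2n\,(\boxb u,u).
\]
\end{lemma}

\begin{proof}
We may take $w=(1,0,\dots,0)$, so that $\omega=|z'|$, where $z=(z_1,z')$.
The rotation $g_t(z)=(z_1,e^{it}z')$ fixes $w$, and $\Lambda^{0,j}_w$ is spanned by the $d\bar z_I$ with $1\notin I$.
Hence $(g_t^*\alpha)(w)=e^{-ijt}\alpha(w)$ for every smooth tangential $j$-form $\alpha$.
Now $P_{\lambda,m}(\cdot,w)v$ is the vector that represents the functional $\alpha\mapsto\langle\alpha(w),v\rangle$ on $V_{\lambda,m}$, and $g_t^*$ is unitary on this space.
It follows that $g_t^*u=e^{-ijt}u$.

Let $f$ be the coefficient of $d\bar z_I$ in $u$, and put $\nu=1$ if $1\in I$ and $\nu=0$ otherwise.
Since $g_t^*d\bar z_I=e^{-i(j-\nu)t}d\bar z_I$, we have $f\circ g_t=e^{-i\nu t}f$.
Thus
\[
Tf=mf\quad\text{and}\quad Rf=-\nu f,\qquad\text{where}\quad R=\sum_{a\ge2}(z_a\partial_a-\bar z_a\bar\partial_a).
\]
Directly from the definition of $Z_a$,
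\[
\omega^2T-R=\sum_{a\ge2}(\bar z_a\bar Z_a-z_aZ_a).
\]
Apply this to $f$ and use the Cauchy--Schwarz inequality:
\[
(m\omega^2+\nu)^2\,|f|^2\le2\omega^2\bigl(|Zf|^2+|\bar Zf|^2\bigr).
\]
Since $(m\omega^2+\nu)^2\ge\omega^2(m^2\omega^2-2|m|)$, we obtain the pointwise bound
\[
m^2\omega^2|f|^2\le2|m|\,|f|^2+2|Zf|^2+2|\bar Zf|^2 .
\]
Sum over $I$, integrate, and apply Corollary \ref{cor:energy}, noting that $|m|\,\|u\|^2=|(Tu,u)|$.
\end{proof}

\begin{proposition}\label{prp:plancherel}
The operator $A$ satisfies hypothesis (ii) of Theorem \ref{thm:criterion}.
\end{proposition}

\begin{proof}
By uniform convergence, we may suppose that the sum \eqref{eq:kernel} is finite.
Write
\[
K_G(\cdot,w)v=\sum_mu_m,\qquad u_m=\sum_\lambda G(\lambda)P_{\lambda,m}(\cdot,w)v .
\]
As $u_m(e^{it}z)=e^{imt}u_m(z)$ and $\omega(e^{it}z)=\omega(z)$, the forms $u_m$ are orthogonal with respect to the measure $\omega^\theta d\sigma$.
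Put $c=1+|m|/N$.
Then $(c\omega)^\theta\le1+c^2\omega^2\le3+2m^2\omega^2/N^2$, so Lemma \ref{lem:key} and \eqref{eq:proj} give
\begin{align*}
\int_\Sph\omega^\theta|u_m|^2\,d\sigma
&\lesssim c^{-\theta}\bigl(\|u_m\|^2+N^{-2}(\boxb u_m,u_m)\bigr)\\
&\le c^{-\theta}\sum_\lambda(1+\lambda/N)^2\,|G(\lambda)|^2\dim V_{\lambda,m}.
\end{align*}
Next, $c^{-1}\le N(1+\lambda/N)/(\lambda+|m|)$.
Summing over $m$ and using Proposition \ref{prp:count}, we find that
\[
\int_\Sph\omega^\theta|K_G(\cdot,w)v|^2\,d\sigma
\lesssim N^\theta\sum_{l\ge1}l^{2n-1-2\theta}(1+l/N)^3\sup_{[l,l+1]}|G|^2
\le N^{2n-\theta}S_N(G).
\]
Finally, let $v$ run over an orthonormal basis of $\Lambda^{0,j}_w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:kernel}, Lemma \ref{lem:speed} and Proposition \ref{prp:plancherel}, Theorem \ref{thm:criterion} applies to $A=\sqrt{\boxb}$.
Part (b) is the assertion.
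\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BR}]
Fix $\delta_0>n-1$ and $s\in(n-1/2,\delta_0+1/2)$.
On the line $\operatorname{Re}\zeta=\delta_0$, the $H^s$ norm of $(1-\lambda^2)_+^\zeta$ grows at most polynomially in $|\zeta|$, as one sees by decomposing dyadically near $\lambda=\pm1$.
By Theorem \ref{thm:criterion}(a) and duality, so do the norms of $(1-t\boxb)_+^\zeta$ on $L^1$ and $L^\infty$, uniformly in $t$.
When $\operatorname{Re}\zeta\ge0$ these operators are contractions on $L^2$.
Stein's interpolation theorem \cite[\S V.4]{SW} gives the result for $\delta=2\delta_0|1/p-1/2|$.
\end{proof}

\section{Some Calder\'on--Zygmund theory}\label{sec:CZ}

It remains to prove Theorem \ref{thm:criterion}.
Choose $\theta\in(0,1)$ so that $\gamma=s-n+\theta/2$ is positive.
Fix an even Schwartz function $\psi$ whose Fourier transform is nonnegative, is supported in $[-1,1]$, and equals $1$ on $[-1/2,1/2]$.

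If $G$ is an even Schwartz function, then $G(A)=\frac1{2\pi}\int\hat G(t)\cos(tA)\,dt$.
Hypothesis (i) and the continuity of $K_G$ therefore imply that
\begin{equation}\label{eq:support}
\operatorname{supp}\hat G\subseteq[-r,r]\quad\Longrightarrow\quad K_G(z,w)=0\ \text{ when }\varrho(z,w)>r .
\end{equation}
Further, for every rapidly decreasing $G$, the Cauchy--Schwarz inequality, \eqref{eq:ball} and \eqref{eq:plancherel} give
\begin{equation}\label{eq:CS}
\int_{\varrho(z,w)\le2r}|K_G(z,w)|\,d\sigma(z)\lesssim(Nr)^{n-\theta/2}\,S_N(G)^{1/2}.
\end{equation}

\begin{lemma}\label{lem:tail}
If $G\in H^s(\R)$ is even and supported in $[-N,N]$, then for all $w\in\Sph$ and $r\ge0$,
\[
\int_{\varrho(z,w)>r}|K_G(z,w)|\,d\sigma(z)\lesssim(1+Nr)^{-\gamma}\,\|G(N\,\cdot)\|_{H^s}.
\]
\end{lemma}

\begin{proof}
Normalise so that $\|G(N\,\cdot)\|_{H^s}=1$.
Then $\|G\|_\infty\lesssim1$ and $S_N(G)\lesssim1$, so the region $\varrho\le1/N$ contributes $O(1)$ by \eqref{eq:CS}.
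By dyadic summation, it suffices to show that the annulus $r<\varrho\le2r$ contributes $O((Nr)^{-\gamma})$ when $1/N\le r\le2$.

Let $\psi_r=r\psi(r\,\cdot)$ and $G_r=G-G*\psi_r$.
By \eqref{eq:support}, $K_G=K_{G_r}$ on the annulus.
In view of \eqref{eq:CS}, we need only prove that $S_N(G_r)\lesssim(Nr)^{-2s}$.
Since $s\ge1$ and $r\le2$, the Sobolev inequality on unit intervals gives
\[
\sum_l\sup_{[l,l+1]}|G_r|^2\lesssim\|G_r\|_{H^1}^2
\lesssim\int_{|\xi|\ge r/2}(1+\xi^2)|\hat G|^2\,d\xi
\lesssim\int_\R\Bigl|\frac\xi r\Bigr|^{2s}|\hat G|^2\,d\xi\lesssim N(Nr)^{-2s}.
\]
This deals with the terms of $S_N(G_r)$ with $l\le2N$.
For the others, observe that when $\lambda\ge2N$,
\[
|G_r(\lambda)|=|G*\psi_r(\lambda)|\lesssim\int_{|t|\ge r\lambda/2}|\psi(t)|\,dt\lesssim(r\lambda)^{-s-n-2}\le(Nr)^{-s}(\lambda/N)^{-n-2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Part (a) is the case $r=0$ of Lemma \ref{lem:tail}.
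For (b), assume that $\|F\|_{(s)}=1$.
Then $|F|\lesssim1$ on $(0,\infty)$, so $F(A^2)$ is bounded on $L^2$.
By Marcinkiewicz interpolation and duality, only the weak type estimate needs proof.

Put $\phi=\psi/\psi(0)$, and let $b\in L^2(\Lambda^{0,j})$ vanish outside a ball $B$ of radius $r$.
By \eqref{eq:support}, $\phi(rA)b$ vanishes outside $2B$.
We claim that
\begin{equation}\label{eq:atom}
\|\phi(rA)b\|\lesssim r^{-n}\|b\|_{L^1},\qquad
\|F(A^2)(1-\phi(rA))b\|_{L^1(\Sph\setminus2B)}\lesssim\|b\|_{L^1}.
\end{equation}
The first bound follows from Minkowski's inequality and \eqref{eq:plancherel}, with exponent $0$ and $N=1/r$.
For the second, take an even smooth function $\chi\ge0$, supported where $1/4\le|\lambda|\le1$, such that $\sum_{N\in2^\Z}\chi(\lambda/N)=1$ for $\lambda\ne0$.
Set
\[
G_N(\lambda)=F(\lambda^2)\,\chi(\lambda/N)\,(1-\phi(r\lambda)).
\]
Smooth cutoffs and smooth changes of variable act boundedly on $H^s$ locally, so the functions $F(N^2\lambda^2)\chi(\lambda)$ are bounded in $H^s$.
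On the support of $\chi$, the function $1-\phi(Nr\,\cdot)$ and each of its derivatives is $O(\min(1,Nr))$.
Hence $\|G_N(N\,\cdot)\|_{H^s}\lesssim\min(1,Nr)$.
The series $\sum_NG_N(A)b$ converges in $L^2$ to $F(A^2)(1-\phi(rA))b$, and the claim follows from Lemma \ref{lem:tail}, because
\[
\sum_{N\in2^\Z}\min(1,Nr)\,(1+Nr)^{-\gamma}\lesssim1 .
\]

Now let $\alpha\in L^2(\Lambda^{0,j})$ and $\tau>0$.
Let $\Omega$ be the open set on which the uncentred maximal function of $|\alpha|$ exceeds $\tau$.
Then $\sigma(\Omega)\lesssim\|\alpha\|_{L^1}/\tau$, so we may suppose that $\Omega\ne\Sph$.
By the Whitney covering lemma \cite[Theorem 3.2]{CW}, $\Omega$ is a union of balls $B_k$, of radii $r_k$, such that the balls $2B_k$ lie in $\Omega$ and have bounded overlap, while a fixed dilate of each $B_k$ meets $\Sph\setminus\Omega$.
Let $g$ be the restriction of $\alpha$ to $\Sph\setminus\Omega$, and let $b_k$ be its restriction to $B_k\setminus\bigcup_{i<k}B_i$.
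Then $|g|\le\tau$ almost everywhere and $\|b_k\|_{L^1}\lesssim\tau r_k^{2n}$.
We decompose, with convergence in $L^2$,
\[
\alpha=h+\sum_k(1-\phi(r_kA))b_k,\qquad h=g+\sum_k\phi(r_kA)b_k .
\]
Bounded overlap and the first bound in \eqref{eq:atom} give
\[
\|h\|^2\lesssim\tau\|g\|_{L^1}+\sum_kr_k^{-2n}\|b_k\|_{L^1}^2\lesssim\tau\|\alpha\|_{L^1}.
\]
Chebyshev's inequality and the second bound in \eqref{eq:atom} now yield
\[
\sigma\{|F(A^2)\alpha|>2\tau\}\lesssim\sigma(\Omega)+\frac{\|h\|^2}{\tau^2}+\frac1\tau\sum_k\|b_k\|_{L^1}\lesssim\frac{\|\alpha\|_{L^1}}{\tau}.\qedhere
\]
\end{proof}

\end{document}
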